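\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Top}{\mathrm{top}}

\begin{document}
\title{Capacitated $k$-Means with Few Extra Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Capacitated clustering is much better understood for distances than for their squares. Capacitated $k$-median has a constant-factor approximation once $(1+\eps)k$ centers may be opened. For capacitated $k$-means, such a guarantee was known only if the capacities are uniform, or if they are soft and the metric has bounded doubling dimension.

We remove these restrictions. For $k$-means with arbitrary hard capacities in an arbitrary metric, we give a randomized polynomial-time algorithm that opens at most $(1+\eps)k$ centers, exceeds no capacity, and has approximation ratio $O(\eps^{-1}\log(2/\eps))$. For $p$-th powers of distances the ratio is $O(\eps^{1-p}\log(2/\eps))$. The algorithm splits the instance into at most $\eps k$ trees, uses a linear program to decide how much demand each tree serves, and spends one extra center per tree. The analysis only needs the cost to be convex in the distance, so it also gives an $O(1/\eps)$-approximation for every ordered norm.
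\end{abstract}

\section{Introduction}\label{sec:intro}

In a clustering problem we open $k$ centers in a metric space and assign each client to one of them. The three standard objectives are the largest distance from a client to its center ($k$-center), the sum of these distances ($k$-median), and the sum of their squares ($k$-means). All three have long had constant-factor approximations; see, e.g., \cite{CGTS02,GT08}. In many applications, however, a center can serve only a limited number of clients, and the limit depends on its location. Such capacities are \emph{hard} if each location can be opened only once, and \emph{soft} if it can be opened repeatedly. Hard capacities are the more general model.

With capacities, the three objectives have fared very differently. For $k$-center, Cygan, Hajiaghayi and Khuller~\cite{CHK12} gave a constant-factor approximation, and An et al.~\cite{An15} brought the factor down to $9$. For $k$-median, the best published ratio is $O(\log k)$~\cite{ABM19}, and much of the work has gone into algorithms that violate a constraint slightly. The natural LP has an unbounded gap even when $(2-\eps)k$ centers are allowed. Li~\cite{Li15} nevertheless obtained a constant ratio with $(1+\eps)k$ centers for uniform capacities, and then the ratio $O(\eps^{-2}\log(1/\eps))$ for arbitrary soft capacities~\cite{Li16}. Hard capacities were handled only recently, by Dai and Li~\cite{DL26}, with ratio $O(\eps^{-5})$. One can alternatively keep $k$ centers and exceed the capacities by a factor of $1+\eps$~\cite{DL16,DL26}.

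Much less is known for $k$-means. There are constant-factor approximations whose running time is exponential in $k$~\cite{CL19,DLP25}. The first polynomial-time algorithms with $(1+\eps)k$ centers are due to Cheng, Mo and Ding~\cite{CMD26}. They obtain the ratio $O(1+\log^2(1/\eps))$ for uniform capacities in general metrics, and ratios independent of $\eps$ in doubling metrics when the capacities are uniform or soft. To our knowledge, no constant ratio with $(1+\eps)k$ centers was known for non-uniform capacities in general metrics. For non-uniform hard capacities, none was known even in doubling metrics.

In this paper we give such an algorithm for the general problem.

\paragraph{Our main results and proof outline.}
In \emph{capacitated $(k,p)$-clustering} the cost is the sum of the $p$-th powers of the distances, so $p=2$ is $k$-means. We compare with the optimum $\OPT$ that opens at most $k$ centers.

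\begin{theorem}\label{thm:main}
Fix $p\ge1$. There is a randomized algorithm for capacitated $(k,p)$-clustering with arbitrary hard capacities that, given $\eps\in(0,1]$, runs in time polynomial in the input size and $1/\eps$, opens at most $(1+\eps)k$ centers, respects all capacities, and has expected cost $O(\eps^{1-p}\log(2/\eps))\cdot\OPT$.
\end{theorem}

The bounds on the number of centers and on the loads hold in every run. As a by-product, the case $p=1$ improves the ratios of~\cite{Li16,DL26} to $O(\log(2/\eps))$. For $k$-means with uniform capacities, the bound of~\cite{CMD26} remains better than ours.

The algorithm first moves the clients to at most $2k$ \emph{sites}. It is then tempting to embed the sites in a random tree, on which the problem can be solved exactly. This fails for squared distances. Two sites at distance $1$ are separated at scale $R$ with probability about $1/R$, and the separation costs $R^2$, so the large scales dominate.

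We therefore stop building the tree as soon as a neighborhood contains $\ell=\Theta(1/\eps)$ sites. This gives a forest with at most $\eps k$ trees. A neighborhood with fewer than $\ell$ sites cannot contain a long chain of short edges, so at scale $R$ we can afford never to separate sites within distance $R/\ell$. A pair at distance $1$ is then separated only at scales below $\ell$, and its expected squared cost is $O(\ell\log\ell)$. Section~\ref{sec:reduction} gives the construction.

The trees are not independent instances, since the optimum may send many clients from one tree to another. We leave this traffic to a linear program. The LP picks a distribution over integral solutions of each tree, together with a flow in the original metric that delivers the \emph{expected} load to every site. We cannot simply sample from these distributions: the flow brings a fixed amount of demand to each tree, and a sample may serve much less. In Section~\ref{sec:tree} we show that one extra center resolves this. Any distribution can be replaced by one that always serves exactly the mean total load, at no greater expected cost. The proof walks down the tree and makes all children but one integral at each node, so that a single facility is left undecided. Section~\ref{sec:combine} puts the trees together.

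Several ingredients come from earlier work. Moving the clients to $O(k)$ sites before running a dynamic program on a tree is due to Adamczyk et al.~\cite{ABM19}. Paying $O(1)$ extra centers for each group of $\Theta(1/\eps)$ sites is the approach of Li~\cite{Li15,Li16}, and Dai and Li~\cite{DL26} solve local instances of this size through an ultrametric. Our partitions are those of~\cite{CKR04,FRT04}, combined with Bartal's contraction of short edges~\cite{Bar96}. An et al.~\cite{An15} round tree instances of capacitated $k$-center by a recursion that carries one undecided center. Our recursion also carries one, but it runs from the root down and starts from a distribution over integral solutions.

\paragraph{More results and future directions.}
We prove Theorem~\ref{thm:main} for every convex function of the distance. In Section~\ref{sec:ext} we deduce an $O(1/\eps)$-approximation for all $\ell_p$ norms and all ordered norms. We do not obtain a constant ratio with exactly $k$ centers, and we discuss this and other questions there.

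\section{Preliminaries}\label{sec:prelim}

An instance consists of facilities $F$, clients $C\neq\emptyset$, a metric $d$ on $F\cup C$, integer capacities $u_i\ge0$ for $i\in F$, and an integer $k$. Distinct elements may be at distance zero, and we may assume $u_i\le|C|$. A \emph{solution} is a map $\sigma:C\to F$ with $|\sigma^{-1}(i)|\le u_i$ for all $i$. It \emph{opens} the facilities in $\sigma(C)$. We assume that some solution opens at most $k$ facilities. We write $H_m=\sum_{s=1}^m1/s$, with $H_0=0$, and $X(A)=\sum_{i\in A}X_i$ for a vector $X$.

A \emph{cost function} is a convex nondecreasing $\varphi:\mathbb{R}_+\to\mathbb{R}_+$ with $\varphi(0)=0$. It satisfies
\begin{equation}\label{eq:convex}
\varphi(\theta t)\le\theta\,\varphi(t)\qquad\text{for all }\theta\in[0,1]\text{ and }t\ge 0.
\end{equation}
Let $\OPT_\varphi$ be the minimum of $\sum_j\varphi(d(j,\sigma(j)))$ over solutions that open at most $k$ facilities. We assume that the distances are rational, and that $\varphi$ maps rationals to rationals and can be evaluated in polynomial time. The algorithm uses $\varphi$ only through nonnegative cost coefficients. For non-integral $p$ we can thus round the values $t^p$ up to rationals within a factor of two, which changes only the constants.

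\begin{theorem}\label{thm:convex}
There is a randomized algorithm that, given an instance, a cost function $\varphi$ and an integer $\ell\ge4$, finds in time polynomial in the input size and $\ell$ a solution $\sigma$ that opens at most $k+2k/\ell$ facilities and satisfies
\[
\E\Big[\sum_{j\in C}\varphi\Big(\frac{d(j,\sigma(j))}{2880\,\ell}\Big)\Big]\le183\cdot\frac{H_\ell}{\ell}\cdot\OPT_\varphi .
\]
\end{theorem}

Theorem~\ref{thm:main} follows by taking $\varphi(t)=t^p$ and $\ell=\max\{4,\lceil2/\eps\rceil\}$. We have not optimized the constants. From now on we fix $\varphi$ and $\ell$, and work with the rescaled cost function
\[
g(t):=\varphi\big(t/(720\ell)\big).
\]

\paragraph{Reduction to $2k$ sites.}
The first step is standard filtering~\cite{LV92,CGTS02}.

\begin{lemma}\label{lem:sites}
In polynomial time we can find a set $K\subseteq C$ of at most $2k$ points, at positive distances from each other, such that $\sum_{j\in C}\varphi(d(j,K)/4)\le\OPT_\varphi$.
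\end{lemma}
\begin{proof}
Minimize $\sum_{i,j}x_{ij}\varphi(d(i,j))$ subject to $\sum_ix_{ij}=1$ for all $j$, $0\le x_{ij}\le y_i$ and $\sum_iy_i\le k$. The value is at most $\OPT_\varphi$. Let $r_j$ be the least $r$ with $\sum_{i:d(i,j)\le r}x_{ij}\ge1/2$. Then $\varphi(r_j)\le2\sum_ix_{ij}\varphi(d(i,j))$.

Scan the clients by nondecreasing $r_j$, and add $j$ to $K$ unless $K$ already has a point within distance $2r_j$. The balls of radius $r_j$ around the points $j\in K$ are disjoint and each has $y$-value at least $1/2$, so $|K|\le2k$. Finally, $d(j,K)\le2r_j$, so $\varphi(d(j,K)/4)\le\varphi(r_j)/2$ by~\eqref{eq:convex}.
\end{proof}

We call the points of $K$ \emph{sites}. For a client or facility $z$, let $\kappa(z)$ be a nearest site.

\paragraph{Tree instances.}
The local problems that we solve have the following form.

\begin{definition}\label{def:tree}
A \emph{tree instance} is a rooted tree $T$, some of whose leaves are facilities, in which each node $v$ has a weight $w_v\ge0$ and an integer demand $D_v\ge0$. The root has weight zero. Let $F_v$ be the set of facilities in the subtree of $v$, and let $F_T$ be the set of all facilities in $T$.

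A \emph{load vector} is an $X\in\mathbb{R}^{F_T}$ with $0\le X_i\le u_i$ for all $i$. Its \emph{total} is $X(F_T)$, its \emph{size} $|X|$ is its number of nonzero entries, and its \emph{cost} is
\[
c_T(X):=\sum_{v\in T}w_v\,|X(F_v)-D_v| .
\]
It is a \emph{configuration} if all its entries are integers, and a \emph{near-configuration} if all but at most one are.
\end{definition}

One should think of $D_v$ as the number of clients located below $v$. The term of $v$ then pays for the clients that must cross the edge above $v$. The total is not prescribed, because a tree may import or export clients.

\section{Reducing General Instances to Trees}\label{sec:reduction}

In this section we build a random forest on the sites. Its roots are called \emph{hubs} and its other nodes \emph{clusters}. Its leaves are clusters and correspond one-to-one to the sites. We regard a cluster as the set of sites below it; several nodes may give the same set. Each cluster $v$ has a weight $w_v$. For sites $a$ and $b$, let $\sep(a,b)$ be the total weight of the clusters that contain exactly one of them.

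\begin{lemma}\label{lem:forest}
In polynomial time we can sample a forest with the following properties.
\begin{enumerate}[(a)]
\item It has at most $|K|/\ell$ trees if $|K|\ge\ell$, and one tree otherwise.
\item If $a$ and $b$ lie in the same tree, then $g(d(a,b))\le\sep(a,b)$.
\item For all sites $a$ and $b$, we have $\E[\sep(a,b)]\le72\,(H_\ell/\ell)\cdot g(72\ell\,d(a,b))$.
\end{enumerate}
\end{lemma}

Property (c) also covers sites that end up in different trees. This is what will allow us to charge the imports and exports of a tree to the optimum.

\begin{proof}
Let $B(a,r)$ be the set of sites within distance $r$ of $a$. If $|K|\ge\ell$, let $\rho(a)$ be the least $r$ with $|B(a,r)|\ge\ell$. Otherwise let $\rho(a)=1+\mathrm{diam}(K)$ for all $a$. In both cases $\rho(a)>0$, we have $|\rho(a)-\rho(b)|\le d(a,b)$, and $|B(a,r)|<\ell$ whenever $r<\rho(a)$.

Scan the sites by nondecreasing $\rho$, and place a hub at $a$ if $B(a,\rho(a))$ is disjoint from the corresponding balls of the earlier hubs. The number of hubs is as stated in (a), and every site $a$ has a hub within distance $2\rho(a)$.

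A \emph{scale} is a power of two $R$ between $R_0$ and $R_1$. We choose $R_0$ so that $8R_0$ is smaller than every $\rho(a)$ and every distance between distinct sites, and $R_1$ so that $8R_1\ge\max_a\rho(a)$. Polynomially many scales suffice. A site $c$ is \emph{$R$-sparse} if $\rho(c)>8R$. Let $d_R$ be the shortest-path distance in the complete graph on $K$ in which the edge $ab$ has length $0$ if $d(a,b)\le R/\ell$, and length $d(a,b)$ otherwise. Clearly $d_R\le d$. Near a sparse site, the two distances differ little.

\begin{claim}\label{cl:short}
If $c$ is $R$-sparse and $d_R(c,a)\le r\le7R$, then $d(c,a)\le r+R$.
\end{claim}
\begin{proof}[Proof of Claim]
Take a simple $d_R$-shortest path from $c$ to $a$. A vertex reached after fewer than $\ell$ edges is at $d$-distance at most $r+(\ell-1)R/\ell\le r+R\le8R$ from $c$. Since $|B(c,8R)|<\ell$, the path has fewer than $\ell$ vertices. The estimate therefore applies to $a$.
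\end{proof}

For each scale $R$, draw $\beta$ uniformly from $[R/2,R]$ and, independently, a uniformly random order of the $R$-sparse sites. The \emph{$R$-label} of a site $a$ is the first $R$-sparse site $c$ with $d_R(c,a)\le\beta$. If there is none, the label is $\bot$ and we call $a$ \emph{unlabelled} at scale $R$.

Every $R$-sparse site is labelled at scale $R$. By Claim~\ref{cl:short}, a labelled site $a$ is within distance $2R$ of its label. Hence $\rho(a)>6R$, so $a$ is $(R/2)$-sparse and is labelled at all smaller scales. At scale $R_0$ every site is its own label, and at scale $R_1$ no site is labelled.

An \emph{$R$-cluster} is a maximal set of sites that are labelled at scale $R$ and have the same $R'$-label, possibly $\bot$, for every $R'\ge R$. It has diameter at most $4R$, and we give it the weight $g(72R)$. The $R_0$-clusters are the singletons. If the members of an $R$-cluster are labelled at scale $2R$, then they lie in one $2R$-cluster, which becomes its parent. Otherwise we pick a member $a$ and take a hub nearest to $a$ as the parent. In this case $a$ is not $2R$-sparse, so $\rho(a)\le16R$, and every member of the cluster is within $4R+32R=36R$ of the hub. We discard hubs without children. This defines the forest and proves (a).

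For (b), let $a\ne b$ lie in the same tree, and consider the two children of their lowest common ancestor that contain them. Each of these contains exactly one of $a$ and $b$. Let $R$ be the larger of their scales. If the ancestor is a cluster, then $d(a,b)\le8R$. If it is a hub, then $d(a,b)\le72R$. In both cases $g(d(a,b))\le g(72R)\le\sep(a,b)$.

It remains to prove (c). Fix $a\neq b$ and let $t=d(a,b)$. Say that a scale $R$ \emph{splits} the pair if their $R$-labels differ.

\begin{claim}\label{cl:split}
No scale $R\ge\ell t$ splits the pair. Moreover, there are numbers $\gamma_R\ge0$ with $\sum_R\gamma_R\le5H_\ell$ such that each scale $R\ge4t$ splits the pair with probability at most $2\gamma_R\,t/R$.
\end{claim}
\begin{proof}[Proof of Claim]
If $R\ge\ell t$, then $d_R(a,b)=0$ and the labels agree. Now let $R\ge4t$. List the $R$-sparse sites within $d_R$-distance $R$ of $\{a,b\}$ as $c_1,\dots,c_N$, in nondecreasing order of $m_s:=\min\{d_R(c_s,a),d_R(c_s,b)\}$. Let $N'$ be the number of indices with $m_s\le R/4$.

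Suppose that $R$ splits the pair. Among the sites $c_s$ with $m_s\le\beta$, consider the first in the random order. It is within $d_R$-distance $\beta$ of exactly one of $a$ and $b$, so $m_s\le\beta<m_s+t$. It also precedes $c_1,\dots,c_{s-1}$. For fixed $s$, these two independent events have probabilities at most $2t/R$ and $1/s$. The first is impossible for $s\le N'$, because then $m_s+t\le R/2$. So $R$ splits the pair with probability at most $(2t/R)(H_N-H_{N'})$.

We may assume $N\ge1$. Each $c_s$ has $d_R(c_s,a)\le2R$, and so $d(c_s,a)\le3R$ by Claim~\ref{cl:short}. Thus $\rho(a)>5R$. Also all the $c_s$ lie in $B(c_1,6R)$, so $N<\ell$. Writing $\nu(r)=\min\{\ell,|B(a,r)|\}$, we get $N\le\nu(4R)$.

If $\rho(a)\ge9R$, then all sites in $B(a,R/4)$ are $R$-sparse, so $N'\ge\nu(R/4)$. For these scales we set $\gamma_R=H_{\nu(4R)}-H_{\nu(R/4)}$. These numbers telescope to at most $4H_\ell$. At most one scale has $5R<\rho(a)<9R$, and for it we set $\gamma_R=H_\ell$. For all other scales we set $\gamma_R=0$.
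\end{proof}

At each scale at most two clusters contain exactly one of $a$ and $b$. If an $R$-cluster does, then some scale $R'\ge R$ splits the pair. By~\eqref{eq:convex} we have $\sum_{R\le R'}g(72R)\le2g(72R')$, and so
\[
\sep(a,b)\le4\sum_{R\text{ splits the pair}}g(72R).
\]
Let $G=g(72\ell t)$. For $R\le\ell t$, inequality~\eqref{eq:convex} gives $g(72R)\le GR/(\ell t)$. Since $\ell\ge4$, Claim~\ref{cl:split} yields
\[
\E[\sep(a,b)]\le4\sum_{R<4t}\frac{GR}{\ell t}+4\sum_{4t\le R<\ell t}\frac{2\gamma_Rt}{R}\cdot\frac{GR}{\ell t}
\le\frac{(32+40H_\ell)\,G}{\ell}\le\frac{72H_\ell}{\ell}\,G. \qedhere
\]
\end{proof}

We now turn each tree of the forest into a tree instance. Identify each site with its leaf. A cluster $v$ keeps its weight and gets the demand $D_v=|\{j\in C:\kappa(j)\in v\}|$. Each facility $i$ becomes a new child of $\kappa(i)$, with $w_i=g(d(i,\kappa(i)))$ and $D_i=0$. The hub gets weight and demand zero.

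Fix a solution $\sigma^*$ that attains $\OPT_\varphi$. For a client $j$, write $a_j=\kappa(j)$, $i_j=\sigma^*(j)$ and $b_j=\kappa(i_j)$. We will compare our solution with the random variable
\[
Z:=\sum_{j\in C}\Big(g(d(j,a_j))+g(d(a_j,b_j))+g(d(b_j,i_j))+\sep(a_j,b_j)\Big).
\]

\begin{lemma}\label{lem:Z}
$\E[Z]\le73\,(H_\ell/\ell)\cdot\OPT_\varphi$.
\end{lemma}
\begin{proof}
Let $s_j=d(j,a_j)+d(j,i_j)$. Then $d(b_j,i_j)\le d(a_j,i_j)\le s_j$, and hence $d(a_j,b_j)\le2s_j$. Put $G_j=g(144\ell s_j)=\varphi(s_j/5)$. By~\eqref{eq:convex}, the first three terms of client $j$ sum to at most $G_j/\ell$. By Lemma~\ref{lem:forest}(c), the last has expectation at most $72(H_\ell/\ell)G_j$. Convexity gives $G_j\le\frac45\varphi(d(j,K)/4)+\frac15\varphi(d(j,i_j))$, so $\sum_jG_j\le\OPT_\varphi$ by Lemma~\ref{lem:sites}.
\end{proof}

\section{Algorithm for Tree Instances}\label{sec:tree}

The main result of this section says that one extra facility removes all fluctuation in the total load of a tree.

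\begin{lemma}\label{lem:round}
Let $L$ be a random configuration of a tree instance $T$, and suppose that $c_T(L)\le\Gamma$ always. Then there is a random near-configuration $X$ with finite support such that
\begin{enumerate}[(a)]
\item $X(F_T)=\E[L(F_T)]$ and $c_T(X)\le2\Gamma$ always;
\item $\E[c_T(X)]\le\E[c_T(L)]$ and $\E[|X|]\le\E[|L|]+1$.
\end{enumerate}
\end{lemma}

The additive term in (b) cannot be improved. If a single facility has positive load with a tiny probability, then $\E[|L|]$ is tiny, yet $X$ must always open that facility.

\begin{proof}
Consider the distributions on the support of $L$ under which the mean total is $\E[L(F_T)]$. They form a polytope whose vertices are supported on at most two configurations. The law of $L$ is a mixture of such vertices. It thus suffices to treat the case where $L$ equals a configuration $P$ with probability $1-t$ and a configuration $Q$ with probability $t$.

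For a node $v$, let $c_v(\cdot)$ be the part of the cost that comes from the subtree of $v$, including $v$ itself. Let $P_v$ and $Q_v$ be the restrictions of $P$ and $Q$ to $F_v$. Define three affine functions of $\tau\in[0,1]$:
\begin{align*}
m_v(\tau)&=(1-\tau)P(F_v)+\tau Q(F_v),\\
\Phi_v(\tau)&=(1-\tau)c_v(P_v)+\tau c_v(Q_v),\\
N_v(\tau)&=(1-\tau)|P_v|+\tau|Q_v|.
\end{align*}

\begin{claim}\label{cl:induct}
For every node $v$ and every $\tau\in[0,1]$ there is a random vector $X$ on $F_v$, with finite support, such that
\begin{enumerate}[(i)]
\item $X(F_v)=m_v(\tau)$, and at most one entry of $X$ is not an integer;
\item $X(F_{v'})$ lies between $P(F_{v'})$ and $Q(F_{v'})$ for every node $v'$ in the subtree of $v$;
\item $\E[c_v(X)]\le\Phi_v(\tau)$ and $\E[|X|]\le N_v(\tau)+1$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim]
We use induction on the height of $v$. Whenever $X(F_v)=m_v(\tau)$, property (ii) holds for $v'=v$, and the term of $v$ in the cost satisfies
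\begin{equation}\label{eq:own}
w_v|m_v(\tau)-D_v|\le(1-\tau)\,w_v|P(F_v)-D_v|+\tau\,w_v|Q(F_v)-D_v| .
\end{equation}
If $v$ is a facility, we give it the load $m_v(\tau)$. If $v$ is any other leaf, $X$ is the empty vector. In both cases the claim follows from~\eqref{eq:own}.

Now let $v$ have children $v_1,\dots,v_r$. The point $(\tau,\dots,\tau)$ lies in the polytope
\[
\Big\{(\tau_1,\dots,\tau_r)\in[0,1]^r:\ \sum_{s=1}^rm_{v_s}(\tau_s)=m_v(\tau)\Big\}.
\]
This is a cube cut by one equation, so each vertex has at most one coordinate outside $\{0,1\}$. Write $(\tau,\dots,\tau)$ as a convex combination of vertices and sample a vertex accordingly, so that $\E[\tau_s]=\tau$ for every $s$. On $F_{v_s}$ we use $P$ if $\tau_s=0$ and $Q$ if $\tau_s=1$. On the remaining child, if there is one, we use the vector that the induction hypothesis provides for $(v_s,\tau_s)$.

Properties (i) and (ii) hold by construction. Given the sampled vertex, the subtrees of the children have expected cost at most $\sum_s\Phi_{v_s}(\tau_s)$, and the expected size is at most $\sum_sN_{v_s}(\tau_s)+1$. These bounds are affine in the $\tau_s$, so averaging replaces each $\tau_s$ by $\tau$. Adding~\eqref{eq:own} gives (iii).
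\end{proof}

Apply the claim to the root with $\tau=t$. Property (ii) at the facilities shows that $X$ respects the capacities. It also shows that each term of $c_T(X)$ is at most the larger of the corresponding terms for $P$ and $Q$. Hence $c_T(X)\le c_T(P)+c_T(Q)\le2\Gamma$. The other assertions are (i) and (iii).
\end{proof}

The algorithm does not run this random process. It only needs to know that a good near-configuration exists, since it can find the best one directly. It will also need to optimize over configurations of bounded cost, which we arrange by rounding the terms of the cost. Let $n_T$ be the number of nodes of $T$. For $\Lambda>0$, call a configuration $L$ \emph{$\Lambda$-admissible} if
\[
\sum_{v\in T}\Big\lfloor\frac{n_T}{\Lambda}\,w_v|L(F_v)-D_v|\Big\rfloor\le n_T .
\]
Call it \emph{$0$-admissible} if $c_T(L)=0$. Every configuration of cost at most $\Lambda$ is $\Lambda$-admissible, and every $\Lambda$-admissible configuration has cost at most $2\Lambda$.

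\begin{lemma}\label{lem:dp}
The following problems can be solved, or found infeasible, in polynomial time.
\begin{enumerate}[(a)]
\item Given rationals $\Lambda\ge0$, $\lambda$ and $(\pi_i)_{i\in F_T}$, minimize $c_T(L)+\lambda|L|+\sum_i\pi_iL_i$ over the $\Lambda$-admissible configurations.
\item Given a rational $m$ and an integer $q$, minimize $c_T(X)$ over the near-configurations of total $m$ and size $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use dynamic programming from the leaves up, merging the children of a node one at a time. The term of a node $v$ depends only on the load of $F_v$, which is at most $|F||C|$. The other terms of the objectives are paid at the facilities.

For (a), the state consists of the load so far and the sum of the rounded terms so far, an integer at most $n_T$. For $\Lambda=0$ we simply forbid positive terms. For (b), let $\theta$ be the fractional part of $m$. Every partial load is an integer or an integer plus $\theta$. The state consists of this load and the size so far, and we never merge two non-integral loads.
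\end{proof}

\section{Combining the Trees}\label{sec:combine}

In this section we prove Theorem~\ref{thm:convex}. Fix the sampled forest and let $h$ be its number of trees. Let $T(b)$ be the tree that contains the site $b$. Recall that $D_b$ is the number of clients, and $F_b$ the set of facilities, that $\kappa$ maps to $b$. We assume that $|K|\ge\ell$, so that $h\le2k/\ell$, and treat the case $|K|<\ell$ at the end.

\paragraph{The linear program.}
We guess a number $\Lambda$ with $Z\le\Lambda\le2Z$. The value $Z$ is a sum of polynomially many terms from a known list, so it suffices to try $\Lambda=0$ and polynomially many powers of two. The LP has a variable $f_{ab}$ for each ordered pair of sites, including $a=b$. It also has a variable $z_{T,L}$ for each tree $T$ and each $\Lambda$-admissible configuration $L$ of $T$.
\[
\boxed{
\begin{array}{rrcll}
\text{minimize}&\multicolumn{4}{l}{\displaystyle\sum_{a,b}f_{ab}\,g(d(a,b))+\sum_{T,L}z_{T,L}\,c_T(L)}\\[2.5ex]
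\text{subject to}&\displaystyle\sum_Lz_{T,L}&=&1&\text{for every tree }T,\\[2.5ex]
&\displaystyle\sum_{T,L}z_{T,L}\,|L|&\le&k,\\[2.5ex]
&\displaystyle\sum_bf_{ab}&=&D_a&\text{for every site }a,\\[2.5ex]
&\displaystyle\sum_af_{ab}&=&\displaystyle\sum_Lz_{T(b),L}\,L(F_b)&\text{for every site }b,\\[2.5ex]
&f,z&\ge&0.
\end{array}}
\]
Apart from nonnegativity there are polynomially many constraints, and Lemma~\ref{lem:dp}(a) separates over the dual. The ellipsoid method therefore finds an optimal solution in polynomial time~\cite{GLS88}.

\begin{lemma}\label{lem:lp}
If $\Lambda\ge Z$, the LP is feasible and its value is at most $Z-\sum_jg(d(j,a_j))$.
\end{lemma}
\begin{proof}
Let $L^*_i$ be the number of clients that $\sigma^*$ assigns to $i$, and let $L^*_T$ be the restriction of $L^*$ to $F_T$. For a cluster $v$, the quantity $|L^*(F_v)-D_v|$ is at most the number of clients $j$ for which $v$ contains exactly one of $a_j$ and $b_j$. Adding the terms of the facilities, we get
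\begin{equation}\label{eq:ref}
\sum_Tc_T(L^*_T)\le\sum_j\big(\sep(a_j,b_j)+g(d(b_j,i_j))\big)\le Z .
\end{equation}
So every $L^*_T$ is $\Lambda$-admissible. Set $z_{T,L^*_T}=1$ for every $T$, and let $f_{ab}$ be the number of clients with $(a_j,b_j)=(a,b)$. This solution is feasible and has the stated value.
\end{proof}

\paragraph{Opening the facilities.}
Let $(f,z)$ be an optimal solution. Let $M_b=\sum_af_{ab}$ be the demand that it delivers to the site $b$, and let $M_v$ and $M_T$ be the sums of the $M_b$ over a cluster $v$ and over a tree $T$.

We choose a near-configuration $X_T$ of total $M_T$ for every tree, so as to minimize $\sum_Tc_T(X_T)$ subject to $\sum_T|X_T|\le k+h$. This takes polynomial time, by Lemma~\ref{lem:dp}(b) and a knapsack dynamic program over the sizes. Let $S$ be the set of facilities with nonzero load. Then $|S|\le k+2k/\ell$.

\begin{lemma}\label{lem:select}
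If $Z\le\Lambda\le2Z$, such near-configurations exist, and $\sum_Tc_T(X_T)\le9Z$.
\end{lemma}
\begin{proof}
For each tree $T$, the values $z_{T,L}$ define a random configuration with mean total $M_T$ and cost at most $2\Lambda$. Lemma~\ref{lem:round} turns it into a distribution over near-configurations that have total $M_T$ and cost at most $4\Lambda$. Summed over the trees, the expected size is at most $k+h$. By Lemma~\ref{lem:lp}, the expected cost is at most $Z$.

Among all choices of distributions on these supports with expected size at most $k+h$, take a basic one of minimum expected cost. Apart from nonnegativity this linear program has $h+1$ constraints, so at most $h+1$ of its variables are positive. Every tree therefore uses a single near-configuration, except possibly one tree that mixes two. For that tree, keep one of smaller size. The total size is at most $k+h$, and the total cost is at most $Z+4\Lambda\le9Z$.
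\end{proof}

\paragraph{Assigning the clients.}
We compute an assignment $\sigma:C\to S$ that respects the capacities and minimizes $\sum_jg(d(j,\sigma(j))/4)$. This is a minimum-cost flow problem. We discard the guesses of $\Lambda$ for which some step is infeasible, and output the best assignment found.

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Consider a guess with $Z\le\Lambda\le2Z$. Give each client one unit of demand. We move the demand to $S$ in four rounds, paying $g(t)$ per unit for a move of length $t$.
\begin{enumerate}
\item Each client $j$ moves to $a_j$. The site $a$ now holds $D_a$ units.
\item We move $f_{ab}$ units from $a$ to $b$. The site $b$ now holds $M_b$ units.
\item Within each tree $T$, we redistribute the demand so that each site $b$ holds $X_T(F_b)$ units.
\item Each facility $i\in F_T$ receives $(X_T)_i$ units from $\kappa(i)$.
\end{enumerate}

The third round is possible because $X_T$ has total $M_T$. To carry it out, take the flow on $T$ with the required supplies and demands. It sends $|M_v-X_T(F_v)|$ units over the edge above each cluster $v$. Decompose it into paths between sites, and move the demand of each path directly from its first site to its last. By Lemma~\ref{lem:forest}(b), the cost is at most
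\[
\sum_{\text{clusters }v\in T}w_v|M_v-X_T(F_v)|
\le\sum_{\text{clusters }v\in T}w_v\big(|M_v-D_v|+|X_T(F_v)-D_v|\big).
\]
Since $M_v=\sum_Lz_{T,L}L(F_v)$, convexity gives $\sum_vw_v|M_v-D_v|\le\sum_Lz_{T,L}\,c_T(L)$. The fourth round costs exactly the terms of the facilities in $c_T(X_T)$. So rounds three and four together cost at most
\[
\sum_{T,L}z_{T,L}\,c_T(L)+\sum_Tc_T(X_T).
\]
By Lemma~\ref{lem:lp}, the first of these sums and the costs of rounds one and two add up to at most $Z$. By Lemma~\ref{lem:select}, all four rounds cost at most $10Z$.

Composing the rounds gives a fractional assignment of the clients to $S$ that respects the capacities. If a piece of demand goes from $j$ to $i$ by moves of lengths $t_1,\dots,t_4$, then $g(d(j,i)/4)\le\frac14\sum_sg(t_s)$ by the triangle inequality and convexity. The capacities are integers, so the integrality of minimum-cost flows gives
\begin{equation}\label{eq:final}
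\sum_jg\big(d(j,\sigma(j))/4\big)\le\tfrac52Z .
\end{equation}

If $|K|<\ell$, there is a single tree $T$ and we need neither the LP nor an extra facility. We let $X_T$ be a cheapest configuration of total $|C|$ and size at most $k$, found by Lemma~\ref{lem:dp}(b). As $L^*$ is a candidate, \eqref{eq:ref} gives $c_T(X_T)\le Z$. We skip round two, so that $M_v=D_v$. The remaining rounds cost at most $2Z$, and~\eqref{eq:final} holds again.

Finally, $g(t/4)=\varphi(t/(2880\ell))$. Taking expectations in~\eqref{eq:final} and applying Lemma~\ref{lem:Z} completes the proof.
\end{proof}

\section{Extensions to other objectives and future directions}\label{sec:ext}

The constants in Theorem~\ref{thm:convex} do not depend on the cost function. Taking $\varphi(t)=t^p$ and applying Jensen's inequality, we get an $O(1/\eps)$-approximation for the $\ell_p$ norm of the distances, with a constant independent of $p$. The theorem also covers \emph{ordered norms}, which are nonnegative combinations of the functions $\Top_m$ that sum the $m$ largest entries of a vector. We prove the following in Appendix~\ref{sec:ordered}.

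\begin{theorem}\label{thm:ordered}
For every ordered norm of the distances and every $\eps\in(0,1]$, a randomized algorithm finds, in time polynomial in the input size and $1/\eps$, a solution that opens at most $(1+\eps)k$ facilities, respects arbitrary hard capacities, and has expected norm $O(1/\eps)$ times the optimum with $k$ facilities.
\end{theorem}

All our results apply to soft capacities as well, by making $k$ copies of each facility.

The dependence on $\eps$ is the first thing to improve. For $p>1$ the polynomial loss comes from the third round, which moves demand in a single long step where a chain of short steps would be cheaper. Such a chain needs enough clients at each intermediate site, and our trees do not record this. Is the ratio $O(1+\log^2(1/\eps))$ of~\cite{CMD26} attainable for $k$-means with non-uniform capacities? It would also be interesting to pass from ordered norms to all monotone symmetric norms.

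The main question is whether the extra centers can be avoided. With $\eps=1/(k+1)$, Theorem~\ref{thm:main} opens at most $k$ centers and has ratio $O(k^{p-1}\log(2k))$. This matches~\cite{ABM19} for $k$-median, but it is far from constant for $k$-means.

\appendix
\section{Ordered norms}\label{sec:ordered}

We reduce to a single cost function by guessing thresholds, following Chakrabarty and Swamy~\cite{CS19}.

\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
Let $n=|C|$, and let the norm be $\|x\|=\sum_{m=1}^n\alpha_m\Top_m(x)$ with $\alpha_m\ge0$. Put $\Top_m=\Top_n$ for $m>n$. For $s=0,\dots,\lceil\log_2n\rceil$, let $\bar\alpha_s$ be the sum of the $\alpha_m$ with $2^{s-1}<m\le2^s$. Since $\Top_m\le\Top_{2m}\le2\,\Top_m$, every nonnegative vector $x$ satisfies
\[
\|x\|\le\sum_s\bar\alpha_s\Top_{2^s}(x)\le2\|x\| .
\]

Let $o$ be the distance vector of an optimal solution. If $o=0$, then Theorem~\ref{thm:convex} with $\varphi(t)=t$ returns a solution of cost zero. Otherwise let $\tau_s$ be the least power of two with $2^s\tau_s\ge\Top_{2^s}(o)$. The value $\tau_0$ is determined by one distance of the instance, and $\tau_{s+1}\in\{\tau_s,\tau_s/2\}$. So there are polynomially many possible sequences. We try them all, together with $\varphi(t)=t$, and keep the solution of least norm.

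For the correct sequence, take the cost function $\varphi(t)=\sum_s\bar\alpha_s\max\{t-\tau_s,0\}$. At most $2^s$ entries of $o$ exceed $\tau_s$, so
\[
\OPT_\varphi\le\sum_s\bar\alpha_s\Top_{2^s}(o)\le2\|o\| .
\]
For every nonnegative $x$ we have $\Top_{2^s}(x)\le2^s\tau_s+\sum_j\max\{x_j-\tau_s,0\}$. Also $2^s\tau_s\le2\,\Top_{2^s}(o)$. Together these give $\|x\|\le4\|o\|+\sum_j\varphi(x_j)$.

Run Theorem~\ref{thm:convex} with $\ell=\max\{4,\lceil2/\eps\rceil\}$, and let $x$ be the distance vector of its output divided by $2880\ell$. Since $H_\ell\le\ell$, we obtain $\E\|x\|\le4\|o\|+366\|o\|$. The output therefore has expected norm $O(\ell)\cdot\|o\|$.
\end{proof}

\end{document}
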